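\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{{\rm Y}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Framed link invariants: a short proof]{Framed link invariants from the Yokonuma--Hecke algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juyumaya and Lambropoulou proved that, when its parameters satisfy the `$E$--condition', the Markov trace on the Yokonuma--Hecke algebras gives isotopy invariants of framed links, and that these lift to the $p$--adic level. We give a short proof which assumes only the Alexander and Markov theorems. The trace is obtained by interpolating ordinary matrix traces. The factorization property needed for re--scaling it, and the $p$--adic lifting, then follow from its uniqueness. No linear basis of the algebras is used, and neither is the Ocneanu trace.
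\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Yokonuma--Hecke algebras $\Y_{d,n}(u)$ originate in the representation theory of finite Chevalley groups \cite{yo}. They enter knot theory as quotients of the group algebras of the framed braid groups, by a quadratic relation involving certain idempotents $e_i$. Juyumaya \cite{ju} constructed on them a Markov trace with parameters $z,x_1,\ldots,x_{d-1}$, which for $d=1$ is the Ocneanu trace. To derive a link invariant from it by the method of Jones \cite{jo}, one needs the factorization
$$
\tr(ae_n)=\tr(a)\,\tr(e_n)\qquad (a\in \Y_{d,n}(u)),
$$
and this fails for generic parameters. The main result of Juyumaya and Lambropoulou \cite[Theorems 7--9]{jula} is that the factorization holds whenever the $x_m$ solve the \emph{$E$--system}, that every solution therefore gives an invariant $\Gamma_{d,S}$ of oriented framed links, and that for $d=p^r$ these assemble into an invariant of $p$--adic framed links.

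Their proof takes from \cite{ju} both the trace and an inductive linear basis of the algebra. It evaluates $\tr(ae_n)$ on each type of basis word and concludes by induction on $n$. Two other algebraic proofs have appeared since. Chlouveraki and Poulain d'Andecy \cite{chpo} work with the affine and cyclotomic algebras: they obtain bases from the irreducible representations, and build the trace as a composite of relative traces. Jacon and Poulain d'Andecy \cite{japo} use an isomorphism of $\Y_{d,n}$ with a direct sum of matrix algebras over tensor products of Iwahori--Hecke algebras, together with the Ocneanu trace. The invariants of classical links have also been expressed through HOMFLYPT polynomials of sublinks, by Poulain d'Andecy and Wagner \cite{powa} and by Lickorish \cite[Appendix]{cjkl}.

\smallbreak
The proof given here rests on two observations.

The first is that the existence of the trace may be checked on a Zariski dense set of parameters. On such a set the trace is a weighted trace of matrices, so the identity $\tr(ab)=\tr(ba)$ is automatic and the Markov property is the sum of a geometric progression. This removes the basis theorem and the inductive verification of the trace rules.

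The second is that the $x_m$ are the moments of a complex measure on the $d$th roots of unity, and that the trace is concentrated on the support of this measure. Indeed, cutting the trace down by the corresponding central idempotent gives a Markov trace with the same parameters, hence the same trace. The $E$--condition says that the measure is uniform on its support, and the factorization follows in one line. This step uses no induction and no distinction of cases, and it needs only the statement of Juyumaya's theorem.

\smallbreak
Several of the ingredients are known. The tensor representation we use is, up to conventions, that of Espinoza and Ryom-Hansen \cite{esry}, which extends those of Jimbo \cite{ji} and Ryom-Hansen \cite{ry}; the version with unequal multiplicities appears in \cite{lapo}. The weights, and the idea of recovering a polynomial invariant from infinitely many matrix models, go back for $d=1$ to Jones and Turaev; see \cite{tu}. The closest recent work is that of Galindo and Rodr\'{\i}guez Sierra \cite{garo}. They determine the diagonal enhancements of all charge--conserving Yang--Baxter operators, a class which contains the operator below, and compare the resulting invariants of classical links with those coming from the Yokonuma--Hecke algebras. Lemma~\ref{span} is the standard reduction, as in \cite{jo,ju}, and Lemma~\ref{gerardin} is due to G\'erardin \cite[Appendix]{jula}. Central idempotents in the framing generators are also used in \cite{japo}. To our knowledge, what is new is the construction of Juyumaya's trace by interpolation, and the deduction of the factorization from uniqueness. We prove all the algebraic facts that we use.

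\smallbreak
Section~1 fixes notation. In Section~2 we construct the trace and in Section~3 we prove the factorization. Section~4 contains the invariants, modular and $p$--adic. Theorems~\ref{factor}, \ref{invariant} and \ref{padic} below correspond to Theorems~7, 8 and 9 of \cite{jula}.

\section{Framed braids and the Yokonuma--Hecke algebras}

\subsection{\it Framed braids and framed links}

Let $\F_n=\Z^n\rtimes B_n$ be the framed braid group, with braiding generators $\sigma_i$ and framing generators $t_j$, and let $\F_{d,n}=(\Z/d\Z)^n\rtimes B_n$. A \emph{framed link} is an oriented link with an integer attached to each component. For a \emph{modular} framed link the integers are taken modulo $d$. In the closure $\widehat\alpha$ of a framed braid $\alpha$, each component receives the sum of the framings of its strands.

Our only external input is the framed form of the Alexander and Markov theorems (see \cite{ks}): every framed link is isotopic to a closure, and two closures are isotopic if and only if the braids are related by a sequence of moves
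\begin{equation}\label{moves}
\alpha\beta\sim\beta\alpha,\qquad \alpha\sim\alpha\sigma_n^{\pm1}\qquad(\alpha,\beta\in\F_n).
\end{equation}
The same statement for $\F_{d,n}$ and modular framed links follows by lifting the framings to integers which agree on corresponding components.

\subsection{\it The algebras}

Fix $d\geq1$, a commutative $\C$--algebra $K$ and an element $u\in K$. The \emph{Yokonuma--Hecke algebra} $\Y_n=\Y_{d,n}(u)$ is the $K$--algebra generated by $g_1,\ldots,g_{n-1}$, which satisfy the braid relations, and by commuting elements $t_1,\ldots,t_n$ with $t_j^d=1$, subject to
\begin{equation}\label{rels}
g_it_j=t_{s_i(j)}g_i,\qquad g_i^2=1+(u-1)e_i(1+g_i).
\end{equation}
Here $s_i$ is the transposition $(i,i+1)$ and $e_i=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}$. We put $\Y_0=K$, and we omit the natural maps $\Y_n\to\Y_{n+1}$ from the notation.

Let $U_d$ be the group of $d$th roots of unity. We identify $A=\C[t]/(t^d-1)$ with the algebra of functions on $U_d$, and write $\one_\zeta=\frac1d\sum_s\zeta^st^{-s}$ for the indicator function of $\zeta\in U_d$. Then
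\begin{equation}\label{diag}
e_i=\sum_{\zeta\in U_d}\one_\zeta(t_i)\one_\zeta(t_{i+1}).
\end{equation}
Thus $e_i$ is an idempotent commuting with $g_i$. If $u$ is invertible, (\ref{rels}) gives
\begin{equation}\label{inverse}
g_i^{-1}=g_i+(u^{-1}-1)e_i(1+g_i),
\end{equation}
and $\sigma_i\mapsto g_i$, $t_j\mapsto t_j$ defines representations of $\F_n$ and $\F_{d,n}$ in $\Y_n$.

\begin{lem}\label{span}
For $n\geq0$ the algebra $\Y_{n+1}$ is spanned by the elements $a\,h(t_{n+1})$ and, if $n\geq1$, the elements $ag_nb$, where $a,b\in\Y_n$ and $h\in A$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Let $n\geq1$ and let $M$ be the span. Since $t_{n+1}$ commutes with $\Y_n$ and $t_{n+1}g_n=g_nt_n$, the space $M$ is a $\Y_n$--bimodule and $t_{n+1}M\subset M$. It contains $1$, so it suffices to show that $g_nM\subset M$. As $g_na\,h(t_{n+1})=h(t_n)g_na$, we need only $g_n\Y_ng_n\subset M$. Now $g_n$ commutes with $\Y_{n-1}$, so by induction it is enough to consider
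$$
g_nh(t_n)g_n=h(t_{n+1})g_n^2\qquad\text{and}\qquad g_ng_{n-1}g_n=g_{n-1}g_ng_{n-1}.
$$
The first lies in $M$ by (\ref{rels}), and the second by definition.
\end{proof}

\section{The Markov trace}

\subsection{\it The trace rules}

Let $z$ and $x_m$ $(m\in\Z/d\Z)$ be elements of $K$, and let $x:A\to K$ be the linear map with $x(t^m)=x_m$. The \emph{masses} $\mu_\zeta=x(\one_\zeta)$ are related to the $x_m$ by the invertible linear substitution
\begin{equation}\label{fourier}
\mu_\zeta=\frac1d\sum_{s=0}^{d-1}x_{-s}\zeta^s,\qquad x_m=\sum_{\zeta\in U_d}\mu_\zeta\zeta^m ,
\end{equation}
and $x(h)=\sum_\zeta\mu_\zeta h(\zeta)$ for all $h\in A$.

\begin{defn}
A \emph{Markov trace} with these parameters is a family of $K$--linear maps $\tr_n:\Y_n\to K$ $(n\geq0)$ such that $\tr_0(1)=1$ and, for $a,b\in\Y_n$ and $h\in A$:
$$
\begin{array}{lrcll}
{\rm (T1)}&\tr_n(ab)&=&\tr_n(ba)&\\
{\rm (T2)}&\tr_{n+1}(ag_n)&=&z\,\tr_n(a)&(n\geq1)\\
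{\rm (T3)}&\tr_{n+1}(a\,h(t_{n+1}))&=&x(h)\,\tr_n(a).&
\end{array}
$$
\end{defn}

For $x_0=1$ these are the rules of \cite{ju,jula}. In this section it is convenient to leave $x_0$ free. Rules (T1) and (T2) imply
\begin{equation}\label{twosided}
\tr_{n+1}(ag_nb)=z\,\tr_n(ab)\qquad(a,b\in\Y_n).
\end{equation}

\subsection{\it A matrix model}

\begin{prop}\label{model}
Let $K=\C$ and $u\neq0$. For every $z$ and all integers $N_\zeta\geq0$ $(\zeta\in U_d)$ there is a Markov trace with masses
\begin{equation}\label{points}
\mu_\zeta=z\,(u^{-1}+u^{-2}+\cdots+u^{-N_\zeta}).
\end{equation}
\end{prop}

\begin{proof}
A \emph{letter} is a pair $i=(\zeta,\ell)$ with $1\leq\ell\leq N_\zeta$. Its \emph{colour} is $\zeta$ and its \emph{weight} is $w_i=zu^{-\ell}$. Order $U_d$ arbitrarily and the letters lexicographically. Let $V$ have the letters as a basis, so that $V^{\otimes n}$ has the words of length $n$ as a basis. Let $t$ multiply each letter by its colour, and define $g$ on $V\otimes V$ by
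$$
g(ij)=\begin{cases}
ji&\text{if $i<j$, or if the colours of $i$ and $j$ differ,}\\
u\cdot ii&\text{if $i=j$,}\\
u\cdot ji+(u-1)\cdot ij&\text{if $i>j$ and the colours agree.}
\end{cases}
$$
Let $t_m$ act as $t$ in position $m$, and $g_m$ as $g$ in positions $m,m+1$.

\smallbreak
\emph{This is a representation of $\Y_n$.} The operator $g$ exchanges the two colours. It satisfies $g^2=1$ where they differ and $g^2=u+(u-1)g$ where they agree. By (\ref{diag}) this gives (\ref{rels}). The only other relation needing proof is the vanishing of $B=g_1g_2g_1-g_2g_1g_2$ on $V^{\otimes3}$. From (\ref{rels}) we have $g_1g_2e_1=e_2g_1g_2$, and therefore
$$
Bg_1+g_2B=g_1g_2g_1^2-g_2^2g_1g_2=(u-1)e_2B.
$$
So $\ker B$ is stable under $g_1$ and, exchanging the indices, under $g_2$. It contains each word $ijk$ with $i\leq j\leq k$, since both terms of $B$ send this word to $u^\nu\cdot kji$, where $\nu$ is the number of equal pairs among $i,j,k$. Every word is obtained from such a word by applying $g_1$ and $g_2$ to increasing pairs of letters. Hence $B=0$.

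\smallbreak
\emph{The trace.} Let $W$ multiply each letter $i$ by $w_i$, and let $\tr_n(a)$ be the ordinary trace of $W^{\otimes n}a$ on $V^{\otimes n}$. The generators only rearrange letters, so $W^{\otimes n}$ commutes with $\Y_n$, and (T1) holds. The trace of $Wh(t)$ on $V$ is $\sum_\zeta\mu_\zeta h(\zeta)$, with $\mu_\zeta$ as in (\ref{points}), and this gives (T3).

For (T2), let $c_{ij}$ be the coefficient of $ij$ in $g(ij)$, and let $v$ be a word of length $n$ ending in $i=(\zeta,\ell)$. An element $a\in\Y_n$ does not change the last letter of a word $vj$. So the diagonal entry of $ag_n$ at $vj$ is $c_{ij}$ times the diagonal entry of $a$ at $v$. Summing over $j$ with weights produces the factor
$$
\sum_jc_{ij}w_j=u\cdot zu^{-\ell}+(u-1)\,z\,(u^{-1}+\cdots+u^{-(\ell-1)})=z ,
$$
which is (T2).
\end{proof}

\subsection{\it Existence and uniqueness}

\begin{thm}[Juyumaya]\label{trace}
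For any $K$ and any parameters $u,z,x_m\in K$ there is exactly one Markov trace.
\end{thm}

\begin{proof}
By Lemma~\ref{span}, rules (T3) and (\ref{twosided}) determine $\tr_{n+1}$ from $\tr_n$. This proves uniqueness.

By base change, it suffices to prove existence over the polynomial ring $\Lambda=\C[u,z,\mu_\zeta\ (\zeta\in U_d)]$. Call a point of the form (\ref{points}), with $u>1$ and $z>0$ real, a \emph{model point}. For fixed $u$ and $z$ the $\mu_\zeta$ range independently over an infinite set. So a polynomial in $\Lambda$ which vanishes at all model points is zero.

For each $a\in\Y_n$ there is a polynomial $P_n(a)\in\Lambda$ whose value at every model point is the trace of $a$ in that model. This is clear for $n=0$, and follows in general from Lemma~\ref{span} by induction: take $x(h)P_n(a)$ for $a\,h(t_{n+1})$ and $zP_n(ab)$ for $ag_nb$. The polynomial is determined by its values at the model points, so $P_n$ is well defined. It is $\Lambda$--linear and obeys the trace rules, because these identities hold at every model point.
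\end{proof}

\section{The $E$--condition}

From now on $u$ is a non--zero complex number, $z$ is an indeterminate and $x_0=1$. In this section the $x_m$ are complex numbers and $K=\C[z]$. Put
$$
E=\tr_2(e_1)=\frac1d\sum_{s=0}^{d-1}x_sx_{-s}.
$$

\subsection{\it The $E$--system}

\begin{defn}[\cite{jula}]
The $x_m$ satisfy the \emph{$E$--condition} if they solve the \emph{$E$--system}
\begin{equation}\label{esystem}
\frac1d\sum_{s=0}^{d-1}x_{m+s}x_{-s}=E\,x_m\qquad(m\in\Z/d\Z).
\end{equation}
\end{defn}

\begin{lem}[G\'erardin]\label{gerardin}
The $E$--condition holds if and only if there is a non--empty set $S\subset U_d$ such that $\mu_\zeta=1/|S|$ on $S$ and $\mu_\zeta=0$ elsewhere. In that case $E=1/|S|$.
\end{lem}

\begin{proof}
By (\ref{fourier}) the two sides of (\ref{esystem}) are $\sum_\zeta\mu_\zeta^2\zeta^m$ and $\sum_\zeta E\mu_\zeta\zeta^m$. So the system says that every $\mu_\zeta$ is $0$ or $E$. Since $\sum_\zeta\mu_\zeta=1$ and $E=\sum_\zeta\mu_\zeta^2$, the statement follows.
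\end{proof}

We identify a solution with its set $S$. (In \cite{jula} the same set is indexed by $\Z/d\Z$, through $s\mapsto e^{2\pi is/d}$.)

\subsection{\it Factorization of the trace}

\begin{thm}\label{factor}
Under the $E$--condition, $\tr_{n+1}(ae_n)=E\,\tr_n(a)$ for all $n\geq1$ and all $a\in\Y_n$.
\end{thm}

\begin{proof}
Let $\pi\in A$ be the indicator function of $S$. The idempotent $Q_n=\pi(t_1)\cdots\pi(t_n)$ is symmetric in the $t_j$, hence central in $\Y_n$. We claim that $\tr'_n(a)=\tr_n(aQ_n)$ is a Markov trace with the same parameters as $\tr$. We have $Q_0=1$, and (T1) holds by centrality. Rule (T3) holds because $x(h\pi)=x(h)$. For (T2), using (\ref{twosided}),
$$
\tr_{n+1}(aQ_{n+1}g_n)=\tr_{n+1}\big(aQ_n\,g_n\,\pi(t_n)\big)=z\,\tr_n(aQ_n).
$$
By uniqueness, $\tr'=\tr$. Since $\pi(t_n)Q_n=Q_n$, it follows that $\tr_n(a\,\pi(t_n))=\tr_n(a)$. Now (\ref{diag}), (T3) and Lemma~\ref{gerardin} give
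$$
\tr_{n+1}(ae_n)=\sum_\zeta\mu_\zeta\,\tr_n\big(a\one_\zeta(t_n)\big)=E\,\tr_n\big(a\,\pi(t_n)\big)=E\,\tr_n(a).\qedhere
$$
\end{proof}

\begin{rem}
The $E$--condition is also necessary for the factorization: taking $n=1$ and $a=t_1^m$ gives back (\ref{esystem}).
\end{rem}

\section{Invariants of framed links and their $p$--adic lifts}

\subsection{\it The invariants $\Gamma_{d,S}$}

Let $S$ be a solution of the $E$--system, and put
$$
\omega=\frac{z-(u-1)E}{uz}.
$$
We work in an algebraic closure $L$ of $\C(z)$, in which we fix a square root $\sqrt\omega$ for each value of $E$. Let $\epsilon(\alpha)$ be the sum of the exponents of the $\sigma_i$ in a framed braid $\alpha$.

\begin{defn}[\cite{jula}]
For $\alpha$ in $\F_n$ or in $\F_{d,n}$, set
$$
\Gamma_{d,S}(\alpha)=\big(z\sqrt\omega\big)^{1-n}\big(\sqrt\omega\big)^{\epsilon(\alpha)}\,\tr_n(\alpha).
$$
\end{defn}

\begin{thm}\label{invariant}
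For every solution $S$ of the $E$--system, $\Gamma_{d,S}(\alpha)$ depends only on the isotopy class of $\widehat\alpha$. So $\Gamma_{d,S}$ is an invariant of oriented framed links, and of oriented modular framed links.
\end{thm}

\begin{proof}
Let $a\in\Y_n$. By (\ref{diag}) and (\ref{twosided}),
$$
\tr_{n+1}(ae_ng_n)=\sum_\zeta\tr_{n+1}\big(a\one_\zeta(t_n)\,g_n\,\one_\zeta(t_n)\big)=z\,\tr_n(a).
$$
Together with (\ref{inverse}) and Theorem~\ref{factor}, this gives
$$
\tr_{n+1}(ag_n^{-1})=\big(z+(u^{-1}-1)(E+z)\big)\tr_n(a)=\omega z\,\tr_n(a).
$$
Hence replacing $\alpha$ by $\alpha\sigma_n^{\pm1}$ multiplies $(\sqrt\omega)^{\epsilon(\alpha)}\tr_n(\alpha)$ by $z\sqrt\omega$ for either sign, and it leaves $\Gamma_{d,S}$ unchanged. Conjugation leaves it unchanged by (T1). These are the moves (\ref{moves}).
\end{proof}

\subsection{\it Changing the modulus}

Let $d$ divide $d'$. Reduction of framings sends the element $e_i$ for $d'$ to the element $e_i$ for $d$, so it defines homomorphisms $\phi:\Y_{d',n}(u)\to\Y_{d,n}(u)$. Let $\tr^{(d)}$ be the trace with values in the polynomial ring $K_d=\C[z,x_1,\ldots,x_{d-1}]$, and let $\delta:K_{d'}\to K_d$ be the substitution $x_m\mapsto x_{m\bmod d}$.

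\begin{lem}\label{level}
We have $\tr^{(d)}\circ\phi=\delta\circ\tr^{(d')}$. Every solution $S\subset U_d$ is also a solution for $d'$, and $\Gamma_{d',S}(\alpha)=\Gamma_{d,S}(\bar\alpha)$ for $\alpha\in\F_{d',n}$ with reduction $\bar\alpha\in\F_{d,n}$.
\end{lem}

\begin{proof}
Extended $K_d$--linearly, both sides of the first identity are Markov traces on the algebras $\Y_{d',n}(u)$ with parameters $z$ and $x_{m\bmod d}$. They agree by uniqueness. For the rest, note that $U_d\subset U_{d'}$, and that the numbers $x_m=|S|^{-1}\sum_{\zeta\in S}\zeta^m$ $(m\in\Z)$ and $E=1/|S|$ depend on $S$ alone.
\end{proof}

In particular, for a prime $p$ the traces $\tr^{(p^r)}$ form a map of inverse systems. Its limit $\varprojlim_r\Y_{p^r,n}(u)\to\varprojlim_rK_{p^r}$ obeys the trace rules entry by entry, and it is the $p$--adic Markov trace of \cite[Theorem 5]{jula}.

\subsection{\it The $p$--adic invariant}

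A \emph{$p$--adic framed braid} is an element $\alpha=(\alpha_r)_r$ of $\varprojlim_r\F_{p^r,n}=\Z_p^n\rtimes B_n$. Its closure is a \emph{$p$--adic framed link}, that is, an oriented link with a $p$--adic integer on each component. As in \cite{jula}, two such braids $\alpha$ and $\beta$ are \emph{equivalent} if $\alpha_r$ and $\beta_r$ are related by the moves (\ref{moves}) for every $r$. This holds, in particular, if their closures are isotopic.

Once the $E$--condition is imposed, the $x_m$ become functions on the finite set of solutions. Accordingly, let $R_r$ be the ring of $L$--valued functions on the set of solutions for $d=p^r$. For $r\geq s$, the connecting map $R_r\to R_s$ is restriction to the subsets of $U_{p^s}$; on the $x_m$ it is the substitution $\delta$. Let $\Gamma_{p^r}(\alpha_r)\in R_r$ be the function $S\mapsto\Gamma_{p^r,S}(\alpha_r)$.

\begin{thm}\label{padic}
The sequence
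$$
\Gamma_{p^\infty}(\alpha)=\big(\Gamma_p(\alpha_1),\Gamma_{p^2}(\alpha_2),\ldots\big)
$$
lies in $\varprojlim_rR_r$ and depends only on the equivalence class of $\alpha$. Hence $\Gamma_{p^\infty}$ is an isotopy invariant of oriented $p$--adic framed links and, by restriction, of classical oriented framed links. The same is true of the sequence $(\Gamma_{p^r,S_r}(\alpha_r))_r$ of elements of $L$, for any choice of a solution $S_r$ at each level $r$.
\end{thm}

\begin{proof}
The sequence is coherent by Lemma~\ref{level}, and each entry is invariant by Theorem~\ref{invariant}. Isotopic classical framed links have isotopic reductions modulo every $p^r$. The last statement follows by evaluating the $r$th entry at $S_r$.
\end{proof}

\begin{rem}
The invariant $\Gamma_{p^\infty}$ imposes no modular restriction on the framing. On the unknot with framing $k\in\Z_p$, its value at $S=\{\zeta\}$ is $\zeta^k$. As $\zeta$ runs over the roots of unity of $p$--power order, these values determine $k$.
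\end{rem}

\end{document}
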